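# Distributions of Extremal Slope and Conformal Structures on a Projective Manifold

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Consider a complex projective manifold $X$ of dimension $n$. A *distribution* on $X$ is a nonzero saturated subsheaf $D\subset T_X$, possibly with singularities. Put $D^0=0$ and $D^1=D$, and let $D^{i+1}$ be the saturation of $D^i+[D,D^i]$. We call $D$ *bracket generating* if $D^k=T_X$ for some $k$, and the least such $k$ is its *depth*. Let $n_i$ be the rank of $D_i=D^i/D^{i-1}$. The *homogeneous dimension* of $D$ is
$$Q=n_1+2n_2+\cdots+kn_k .$$

The basic examples live on $G/P$, where $G$ is simple and $P$ is a maximal parabolic subgroup. The smallest $G$-invariant distribution on $G/P$, which we call the *minimal distribution*, is bracket generating. It is the whole tangent bundle in the Hermitian symmetric case, and a contact structure on an adjoint variety.

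Answering a question of Kobayashi and Ochiai [14], Ye [23] proved that a projective manifold of dimension $n\ge3$ with a holomorphic conformal structure is a quadric if $K_X$ is not nef. Hwang and Mok [12] extended this to irreducible reductive $G$-structures on uniruled manifolds. McKay [17] and Biswas and McKay [2] treated parabolic and other Cartan geometries. Recently OpenAI [19] and Hu, Liu and Wan [10] proved that contact Fano manifolds are homogeneous.

These theorems start from a structure of a prescribed kind which is nondegenerate at every point. For a generically nondegenerate conformal or contact structure, that hypothesis amounts to one linear relation between $K_X$ and the line bundle of the structure. This suggests the following.

**Question.** *Can rational homogeneous spaces be recognized from the degree of a distribution, with no assumption on its rank, its local type or its singularities?*

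Singular distributions of corank one and large index were studied in [1]. We give an answer in every rank. Fix an ample divisor $A$, and use it to define degrees, slopes $\mu$ and stability. The terms *symbol*, *prolongation* and *finite type* are recalled in §1.

**Theorem 2.1.** *Let $D$ be a semistable bracket generating distribution on $X$. Then*
$$Q\,\mu(D)\le \deg T_X .$$
*Suppose that equality holds, that $D\ne T_X$, and that $\deg T_X>0$.*

1. *$X$ is rationally connected, and $D$ has a constant symbol $\mathfrak m$ outside a subset of codimension at least two.*
2. *If $\mathfrak m$ is of finite type, then $D$ is locally isomorphic there to the standard left invariant distribution on $\exp\mathfrak m$. The Lie algebra of $\operatorname{Aut}(X,D)$ is the prolongation of $\mathfrak m$, and this group has an orbit whose complement has codimension at least two.*
3. *If $D$ is stable, then either $X=G/P$ with $P$ maximal and $D$ is the minimal distribution, or $X=\mathbb P(T^*Y)$ for a projective manifold $Y$ and $D$ is the tautological contact structure.*

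In Picard number one this gives an exact numerical characterization.

**Corollary 2.5.** *Let $X$ have Picard number one, and let $D\neq T_X$ be a stable bracket generating distribution of rank $r$. Then $Q\,\mu(D)=\deg T_X$ if and only if $X=G/P$ and $D$ is the minimal distribution. In particular*
$$\mu(D)\le\frac{\deg T_X}{2n-r},$$
*with equality exactly for the minimal distributions of depth two.*

Our second theorem returns to conformal geometry. It needs neither stability nor a hypothesis on $K_X$. Let $N$ be a line bundle and let $0\ne h\in H^0(S^2T_X\otimes N^{-1})$. Let $D$ be the saturation of the image of $h:\Omega^1_X\otimes N\to T_X$. Iterated brackets give maps $\beta_i:D^{\otimes i}\to D_i$. Where all the $D^i$ are subbundles, these maps push $h^{\otimes i}$ forward to sections $h_i$ of $S^2D_i\otimes N^{-i}$.

We call $h$ a *sub-conformal structure* if $D$ is bracket generating and each $h_i$ is nondegenerate at a general point. The last condition is automatic when $h$ complexifies a sub-Riemannian cometric. In that case the $h_i$ are the forms which define Popp's measure [18].

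The product of the $\det h_i$ defines an effective divisor
$$\Delta\sim-2K_X-QN .\tag{0.1}$$
When $D=T_X$, we have a singular conformal structure as in [24], and $\Delta=0$ is the nondegeneracy assumed in Ye's theorem. We determine all the other cases in which $\Delta=0$.

**Theorem 3.1.** *Let $h$ be a sub-conformal structure on $X$ with $D\ne T_X$ and $-2K_X\equiv QN$. Then $(X,D)$ is one of the following:*

1. *the Grassmannian $IG(2,2m)$ of isotropic planes in a symplectic $\mathbb C^{2m}$, $m\ge3$, with its minimal distribution;*
2. *the $15$-dimensional space $F_4/P_4$ with its minimal distribution;*
3. *$\mathbb P(T^*Y)$ with its tautological contact structure, where $Y$ is a projective manifold of dimension at least two with a holomorphic projective connection.*

*Conversely, each of these pairs carries such a structure.*

Together with the quadric, the flag manifold $\mathbb P(T^*\mathbb P^m)$ and the spaces in (1) and (2) are the complexified boundaries of the noncompact symmetric spaces of rank one.

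The proofs go as follows. In the equality case of Theorem 2.1, every bundle made from the brackets by linear algebra is semistable, and its slope is determined by its weight. This forces the symbol to be constant. It also places each of Tanaka's obstructions to flatness in a semistable bundle of negative slope. Killing obstructions by negativity is an idea of Hwang and Mok [12], who work on rational curves.

In Theorem 3.1 the symbol may vary. We replace it by the closed orbit in its orbit closure, and show that the difference does not disturb the construction of a Cartan connection. As in [17], Demailly's integrability theorem then supplies rational curves.

Two limitations should be stated. We do not classify the strictly semistable equality cases. Also, the contact case of Theorem 2.1(3), and hence of Corollary 2.5, uses the classification in the recent preprints [10] and [19], which we do not reprove. Nothing else depends on these preprints.

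Section 1 contains the local theory. Sections 2 and 3 prove the two theorems.

We work over $\mathbb C$. A Zariski open set is *big* if its complement has codimension at least two. Degrees and stability of an algebraic vector bundle on a big open set refer to its reflexive extension. By $\mathbb P(T^*Y)$ we mean the space of tangent hyperplanes of $Y$. Simple roots are numbered as in Bourbaki. For free curves and rational connectedness we refer to [15].

## §1. Symbols and Cartan Connections

A *symbol* is a graded Lie algebra $\mathfrak m=\mathfrak g_{-k}\oplus\cdots\oplus\mathfrak g_{-1}$ generated by $\mathfrak g_{-1}$. A point $x$ is *regular* for a bracket generating distribution $D$ if the $D^i$ are subbundles near $x$ and the $\beta_i$ are surjective there. The Lie bracket then makes $\mathfrak m_x=\bigoplus D_i(x)$ a symbol, with $D_i(x)$ in degree $-i$.

Let $G_0$ be an algebraic group of graded automorphisms of $\mathfrak m$, with Lie algebra $\mathfrak g_0$. We assume that $G_0$ contains the dilations, which act by $t^i$ on $\mathfrak g_{-i}$. For $l>0$, define $\mathfrak g_l$ inductively as the space of maps $Z:\mathfrak m\to\bigoplus_{j<l}\mathfrak g_j$ of degree $l$ such that
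$$Z[a,b]=[Za,b]+[a,Zb].$$
Tanaka's *prolongation* $\mathfrak g=\bigoplus\mathfrak g_l$ is a graded Lie algebra [21]. Let $\mathfrak h\subset\mathfrak g_0$ be the ideal of derivations which vanish in degrees $\le-2$. We use two standard facts ([21, §§5, 11], [9]).

**(1.1)** An element of $\mathfrak g_l$, $l\ge0$, which commutes with $\mathfrak g_{-1}$ is zero.

**(1.2)** If no element of $\mathfrak h$ has rank one on $\mathfrak g_{-1}$, then $\dim\mathfrak g<\infty$.

When $G_0$ is the full group of graded automorphisms, we call $\mathfrak g$ the prolongation of $\mathfrak m$. We say that $\mathfrak m$ is of *finite type* if this algebra is finite dimensional. The next two lemmas are essentially classical, and we include their short proofs.

**Lemma 1.1.** *Suppose that $\dim\mathfrak g<\infty$ and that $\mathfrak g_0$ acts completely reducibly on $\mathfrak g_{-1}$. Let $\mathfrak r$ be the radical of $\mathfrak g$. Then $\mathfrak r_l=0$ for $l>0$, and $[\mathfrak g_1,\mathfrak r_{-1}]=0$. If $\mathfrak r_{-1}=0$, then $\mathfrak g$ is semisimple.*

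*Proof.* The grading is given by an element of $\mathfrak g_0$, so every ideal is graded. The ideal $\mathfrak n=[\mathfrak g,\mathfrak r]$ acts nilpotently on $\mathfrak g$, and $\mathfrak n_l=\mathfrak r_l$ for $l\neq0$.

The ideal $\mathfrak n_0$ of $\mathfrak g_0$ acts nilpotently on a faithful completely reducible module, so it is zero. Hence $[\mathfrak g_1,\mathfrak r_{-1}]=0$. By (1.1) and induction, $\mathfrak n_l=0$ for $l>0$.

Choose a graded Levi subalgebra $\mathfrak s$. If $\mathfrak r_{-1}=0$, then $\mathfrak s$ contains $\mathfrak g_{-1}$, and therefore $\mathfrak m$. Thus $\mathfrak r=\mathfrak r_0$ commutes with $\mathfrak g_{-1}$ and is zero. ∎

**Lemma 1.2.** *Suppose that $k\ge2$ and that $\mathfrak g_0$ acts irreducibly on $\mathfrak g_{-1}$. Then one of the following holds:*

1. *$\mathfrak g_1=0$;*
2. *$\mathfrak g$ is finite dimensional and simple, and $\bigoplus_{l\ge0}\mathfrak g_l$ is a maximal parabolic subalgebra;*
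3. *$\mathfrak m$ is a Heisenberg algebra.*

*Proof.* If $\dim\mathfrak g<\infty$, then $\mathfrak r_{-1}$ is $\mathfrak g_{-1}$ or $0$. By Lemma 1.1, (1.1) and irreducibility, these two cases give (1) and (2).

Otherwise $\mathfrak h$ contains an element of rank one. Since $\mathfrak h$ is an ideal of the reductive algebra $\mathfrak g_0$, we can write $\mathfrak g_{-1}=V\otimes V'$, where $\mathfrak h$ acts irreducibly on $V$ and trivially on $V'$. The element of rank one forces $\dim V'=1$.

Every linear form on $\mathfrak g_{-2}$ gives an $\mathfrak h$-invariant skew form on $V$. By Schur's lemma, $\dim\mathfrak g_{-2}=1$ and the bracket on $V$ is nondegenerate. Finally $[V,\mathfrak g_{-2}]=[\mathfrak hV,\mathfrak g_{-2}]=0$. ∎

For the rest of this section assume that $\dim\mathfrak g<\infty$. Put $\mathfrak p=\bigoplus_{l\ge0}\mathfrak g_l$ and $P=G_0\ltimes\exp(\bigoplus_{l>0}\mathfrak g_l)$. The group $P$ acts on
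$$C^q=\operatorname{Hom}(\textstyle\bigwedge^q\mathfrak m,\mathfrak g)=\textstyle\bigwedge^q(\mathfrak g/\mathfrak p)^*\otimes\mathfrak g .$$
Write $C^q_l$ for the maps of degree $l$. An element has *order $\ge l$* if its components of degree less than $l$ vanish. The Lie algebra differential is given by
$$\partial Z(a)=[a,Z],\qquad\partial\varphi(a,b)=[a,\varphi b]+[\varphi a,b]-\varphi[a,b].$$
By the definition of the prolongation, the sequence
$$0\longrightarrow\mathfrak g_l\overset\partial\longrightarrow C^1_l\overset\partial\longrightarrow C^2_l\tag{1.3}$$
is exact for $l>0$.

Let $U$ be a connected open set of regular points. Let $\mathcal P\to U$ be a holomorphic principal $G_0$-bundle of graded *linear* isomorphisms $\mathfrak m\to\mathfrak m_x$. In these frames the bracket of $\mathfrak m_x$ reads $[a,b]+\nu(a,b)$, where $\nu:\mathcal P\to C^2_0$ is equivariant.

A *Weyl form* is a locally defined holomorphic $\mathfrak g$-valued one-form $\omega$ with two properties. Its $\mathfrak m$-component $\omega^-$ maps $D^i$ into $\mathfrak g_{-i}\oplus\cdots\oplus\mathfrak g_{-1}$, and the induced map $\bigoplus D_i\to\mathfrak m$ is inverse to a section of $\mathcal P$. Weyl forms exist near every point. The *curvature* of $\omega$ is the $C^2$-valued function $\kappa$ defined by
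$$d\omega+\tfrac12[\omega,\omega]=\kappa(\omega^-,\omega^-).$$

Two Weyl forms with the same frame are related by $\omega'=\omega+\varphi\circ\omega^-$, where $\varphi$ is $C^1$-valued and of order $\ge1$. We say that they *differ by* $\varphi$.

A holomorphic $P$-valued function $p$ acts by the gauge transformation $\omega\mapsto\operatorname{Ad}(p)^{-1}\omega+p^{-1}dp$. This replaces $\kappa$ by $p^{-1}\kappa$. If $p=\exp Z$, where $Z$ has order $\ge l\geq 1$, the two forms differ by an element of order $\ge l$ whose component of degree $l$ is $\partial Z_l$.

By (1.3), two Weyl forms are related by at most one gauge transformation. Consequently, Weyl forms which cover $U$ and are locally gauge equivalent glue to a holomorphic Cartan connection of type $(\mathfrak g,P)$. For this connection $D$ corresponds to $(\mathfrak g_{-1}+\mathfrak p)/\mathfrak p$. We call a Cartan connection with this property *adapted* to $D$.

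**Lemma 1.3.** *The curvature has order $\ge0$, and $\kappa_0=-\nu$. Suppose that $\omega'$ and $\omega$ differ by $\varphi$ of order $\ge l\ge1$. Then $\kappa'-\kappa$ has order $\ge l$, and $\kappa'_l-\kappa_l=\partial_\nu\varphi_l$, where*
$$\partial_\nu\psi(a,b)=\partial\psi(a,b)+\nu(\psi^-a,b)+\nu(a,\psi^-b)-\psi\,\nu(a,b)$$
*and $\psi^-$ is the $\mathfrak m$-component of $\psi$.*

*Proof.* Let $a\in\mathfrak g_{-i}$ and $b\in\mathfrak g_{-j}$. Let $\xi_a$ be the section of $D^i$ with $\omega^-(\xi_a)=a$, and define $\xi_b$ in the same way. Then
$$\kappa(a,b)=\xi_a\,\omega(\xi_b)-\xi_b\,\omega(\xi_a)-\omega([\xi_a,\xi_b])+[\omega(\xi_a),\omega(\xi_b)].$$
The first two terms lie in $\mathfrak p$. The last two begin in degree $-i-j$, with $-[a,b]-\nu(a,b)$ and $[a,b]$ respectively. This proves the first assertion.

Evaluating the curvature form of $\omega'$ on the same vector fields gives
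$$\begin{aligned}\kappa'(a+\varphi^-a,\,b+\varphi^-b)={}&\kappa(a,b)+\xi_a(\varphi b)-\xi_b(\varphi a)-\varphi\,\omega^-([\xi_a,\xi_b])\\&+[\omega(\xi_a),\varphi b]+[\varphi a,\omega(\xi_b)]+[\varphi a,\varphi b].\end{aligned}$$
Compare the components of degree at most $l-i-j$. The two derivatives and the last bracket do not contribute, and the remaining terms give the stated formula. ∎

We need two ways of producing Cartan connections. The first is a form of Tanaka's criterion for flatness. It does not require $G_0$ to be reductive.

**Proposition 1.4.** *Suppose that $\nu=0$. Suppose also that, for each $l>0$, the bundle associated with $C^2_l/\partial C^1_l$ has no nonzero holomorphic section on $U$. Then $U$ has a flat adapted Cartan connection.*

*Proof.* We prove the following by induction on $l\ge1$. Near each point there is a Weyl form with curvature of order $\ge l$. Moreover, after a local gauge transformation, any two such forms differ by an element of order $\ge l$. For $l=1$ this follows from Lemma 1.3.

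Assume the statement for $l$. Gauge transformations act on $\kappa_l$ through $G_0$, and a change of order $\ge l$ alters $\kappa_l$ by an element of $\partial C^1_l$. So the classes of the $\kappa_l$ form a global section of the bundle in the hypothesis, and they vanish. Solving $\partial\varphi_l=-\kappa_l$ gives local forms with curvature of order $\ge l+1$.

Take two such forms. After a gauge transformation they differ by some $\varphi$ of order $\ge l$, and $\partial\varphi_l=0$. By (1.3), $\varphi_l=\partial Z$ with $Z$ taking values in $\mathfrak g_l$. The gauge transformation $\exp Z$ removes $\varphi_l$. This completes the induction.

For large $l$, an element of order $\ge l$ is zero, and the proposition follows. ∎

The second way allows the symbol to vary. The *null cone* of a representation of a reductive group is the common zero set of the invariant polynomials without constant term. We use Luna's fundamental lemma [16] in the following form.

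**(1.4)** Let $\Phi:Y\to Y'$ be an equivariant morphism between smooth affine varieties with an action of a reductive group $H$. Suppose that $\Phi$ is étale at $y$, that the orbits of $y$ and $\Phi(y)$ are closed, and that $\Phi$ is injective on $Hy$. Then $\Phi$ maps the fibre of $Y\to Y/\!/H$ through $y$ isomorphically onto the fibre of $Y'\to Y'/\!/H$ through $\Phi(y)$.

**Proposition 1.5.** *Suppose that $G_0$ is connected and reductive, and that $\nu$ takes values in the null cone of $C^2_0$. If $\mathfrak g_1=0$ or $\mathfrak g$ is semisimple, then $U$ has an adapted Cartan connection.*

*Proof.* If $\mathfrak g$ is semisimple, let $\partial^*:C^2\to C^1$ be Kostant's codifferential [5, §3.1]. If $\mathfrak g_1=0$, then $P=G_0$. In this case let $\partial^*$ be an equivariant left inverse of $\partial$ in positive degrees, and zero in degree $0$.

In both cases $\partial^*$ is $P$-equivariant. Put $R_l=\partial^*C^2_l$. For $l>0$,
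$$C^1_l=\partial\mathfrak g_l\oplus R_l,\qquad\text{and}\qquad\partial^*\partial\ \text{ is invertible on }R_l.\tag{1.5}$$
In the semisimple case this follows from (1.3) and Kostant's Hodge decomposition.

We first arrange that $\partial^*\nu=0$. Only the semisimple case needs attention. Let $b_0$ be the bracket of $\mathfrak m$. The elements of $R_0$ are graded endomorphisms of $\mathfrak m$. On the open set $\det(1+B)\ne0$ of $R_0\times(\ker\partial^*\cap C^2_0)$, consider the map to $C^2_0$ given by
$$\Phi(B,\nu')=(1+B)\cdot(b_0+\nu')-b_0 .$$
Its differential at the origin is $(B,\nu')\mapsto\nu'-\partial B$, which is bijective by the Hodge decomposition. By (1.4), $\Phi$ identifies the two null cones.

Thus $\nu=\Phi(B,\nu')$ for holomorphic equivariant functions $B$ and $\nu'$ on $\mathcal P$. Composing each frame with $1+B$ gives a new $G_0$-bundle of frames, for which $\nu$ is replaced by $\nu'$. This function still takes values in the null cone.

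The main point is that
$$\det\big(\partial^*\partial_\nu|_{R_l}\big)$$
is a $G_0$-invariant polynomial in $\nu$. On the null cone it equals its value at $0$, which is nonzero by (1.5). So $\partial^*\partial_\nu$ is invertible on $R_l$ at every point.

Call a Weyl form *normal* if $\partial^*\kappa=0$. This condition is gauge invariant, and it already holds in degree $0$. By Lemma 1.3, we obtain normal forms by solving
$$\partial^*\partial_\nu\varphi_l=-\partial^*\kappa_l,\qquad\varphi_l\in R_l,$$
successively for $l=1,2,\dots$

Suppose that two normal forms differ by $\varphi$ of order $\ge l$. By (1.5), a gauge transformation makes $\varphi_l$ lie in $R_l$. Then $\partial^*\partial_\nu\varphi_l=0$, so $\varphi_l=0$. By induction, any two normal forms are locally gauge equivalent. ∎

**Lemma 1.6.** *Suppose that $X$ is simply connected, that $U$ is big, and that $U$ has a flat adapted Cartan connection. Then $\mathfrak g$ acts faithfully on $X$ by vector fields which preserve $D$ and span $T_X$ on $U$. If $\mathfrak g$ is semisimple, then $X=G/P$, and $D$ is the invariant distribution defined by $\mathfrak g_{-1}$.*

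*Proof.* The set $U$ is simply connected. Hence the infinitesimal automorphisms of the flat Cartan connection form a copy of $\mathfrak g$. This algebra acts transitively on $U$, with isotropy algebra $\mathfrak p$. The vector fields extend to $X$ by Hartogs' theorem.

If $\mathfrak g$ is semisimple, they integrate to an action of the simply connected group $G$. The orbit through $U$ is open. It is also compact, because its isotropy group is parabolic. So it is all of $X$. ∎

## §2. Distributions of Extremal Slope

In this section $X$ carries a fixed ample divisor $A$, and $D$ is bracket generating.

**Example.** The minimal distribution of $G/P$ is an irreducible homogeneous bundle, so it is stable [20]. The character group of $P$ has rank one, and the dilations act on $\det\mathfrak g_{-i}$ with weight $in_i$. Hence $\mu(D_i)=i\mu(D)$ and $Q\,\mu(D)=\deg T_X$. For instance, the rank two distribution of $G_2$ on the five-dimensional quadric has $Q=10$ and determinant $\mathcal O(1)$. The same equality holds for every contact structure.

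Now let $X$ be the variety of isotropic planes $E\subset\mathbb C^{2m+1}$, $m\ge3$, for a skew form with one-dimensional kernel $K$. It is smooth, has Picard number one, and is not homogeneous. The planes with $K\not\subset E$ form a big open orbit. On it, $D=E^*\otimes(E^\perp/E)$ is bracket generating, and $T_X/D=S^2E^*$.

As a homogeneous bundle, $D$ has two composition factors, both of slope $\mu(E^*)$. The maximal destabilizing subsheaf is invariant, so $D$ is semistable. Again $Q\,\mu(D)=\deg T_X$. Thus stability cannot be weakened to semistability in part (3) below.

**Theorem 2.1.** *If $D$ is semistable, then $Q\,\mu(D)\le\deg T_X$. Suppose that equality holds, that $D\ne T_X$, and that $\deg T_X>0$.*

1. *$X$ is rationally connected, and $D$ has a constant symbol $\mathfrak m$ on a big open set.*
2. *If $\mathfrak m$ is of finite type, then $D$ is locally isomorphic there to the left invariant distribution $\mathfrak g_{-1}$ on $\exp\mathfrak m$. The Lie algebra of $\operatorname{Aut}(X,D)$ is the prolongation of $\mathfrak m$, and this group has a big open orbit.*
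3. *If $D$ is stable, then either $X=G/P$ with $P$ maximal and $D$ is the minimal distribution, or $X=\mathbb P(T^*Y)$ and $D$ is the tautological contact structure.*

We use the following facts from [11, §§3.1, 3.2, 7.2]. Semistability is preserved by tensor products modulo torsion, by finite pullback, and by restriction to general complete intersection curves of high degree. Also, suppose that a map of constant rank joins two semistable bundles of the same slope on a big open set. Then its kernel, image and cokernel are zero or semistable of that slope.

**Lemma 2.2.** *If $D$ is semistable, then $Q\,\mu(D)\le\deg T_X$. If equality holds, the regular points form a big open set, and $D_i$ is semistable of slope $i\mu(D)$.*

*Proof.* The image of $\beta_i$ has rank $n_i$. It is a torsion free quotient of a semistable sheaf of slope $i\mu(D)$. Hence
$$\deg D_i\ge\deg(\operatorname{im}\beta_i)\ge i\,n_i\,\mu(D).\tag{2.1}$$
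Summing over $i$ gives the inequality.

In the equality case both inequalities in (2.1) are equalities. The first then says that $\beta_i$ is surjective in codimension one. The second makes $D_i$, on a big open set, a quotient of a semistable sheaf of the same slope. ∎

From now on we assume that $D$ is semistable, that $D\neq T_X$, and that $Q\,\mu(D)=\deg T_X>0$.

**Lemma 2.3.** *$X$ is rationally connected, and the symbol of $D$ is constant on a big open set $U$.*

*Proof.* By Lemma 2.2, $T_X$ is an iterated extension of semistable sheaves of positive slope. So $\mu_{\min}(T_X)>0$. A foliation of positive minimal slope has rationally connected general leaves [4, Theorem 1.1]. Applied to $T_X$ itself, this shows that $X$ is rationally connected.

Let $C$ be a general complete intersection curve of high degree. It consists of regular points, and each $D_i|_C$ is semistable. Pass to a finite cover $C'$ on which the slope of $D$ is an integer, and choose a line bundle $M$ on $C'$ of that degree. The bundles $D_i\otimes M^{-i}$ are semistable of degree zero, and the brackets are homomorphisms between their tensor products.

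Semistable bundles of degree zero on $C'$ form a Tannakian category, and each point of $C'$ gives a fibre functor. On a subcategory generated by finitely many objects, any two fibre functors over $\mathbb C$ are isomorphic [7, Theorem 3.2]. Therefore the symbols at any two points of $C$ are isomorphic.

The pairs of regular points with isomorphic symbols form a constructible set. Two general points lie on a general $C$, so this set is dense in $X\times X$. Thus, for a general point $x$, the set $U$ of regular points with symbol isomorphic to $\mathfrak m_x$ is dense.

Orbits of algebraic groups are locally closed, so $U$ is locally closed, and hence open. It contains a general curve $C$. Since $C$ meets every divisor, $U$ is big. ∎

In particular $X$ and $U$ are simply connected. Let $\mathfrak m$ be the symbol on $U$, let $G_0$ be its full group of graded automorphisms, and let $\mathfrak g$ be its prolongation. The graded Lie algebra isomorphisms $\mathfrak m\to\mathfrak m_x$ form a principal $G_0$-bundle $\mathcal P$ on $U$, for which $\nu=0$.

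Call a $G_0$-module *pure of weight $l$* if its associated bundle is zero or semistable of slope $-l\mu(D)$.

**Lemma 2.4.**

1. *For $l\ge0$, the modules $\mathfrak g_l$ and $C^2_l/\partial C^1_l$ are pure of weight $l$.*
2. *If $D$ is stable, then $\mathfrak g_0$ acts irreducibly on $\mathfrak g_{-1}$.*

*Proof.* (1) By Lemma 2.2, $\mathfrak g_j$ is pure of weight $j$ for $j<0$. Assume this for all $j<l$. The modules $C^1_l$ and $C^2_l$ involve only these $\mathfrak g_j$, and are pure of weight $l$. The same is then true of the kernel and cokernel of $\partial:C^1_l\to C^2_l$. The kernel is $\mathfrak g_l$. This holds also for $l=0$, because $\mathfrak g_0$ consists of all graded derivations.

(2) Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $G_0$. It is the kernel of the map $\mathfrak g_0\to\mathfrak g_0^*$ given by the trace form of the faithful module $\mathfrak g_{-1}$. So $\mathfrak u$ is pure of weight $0$.

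The image of $\mathfrak u\otimes\mathfrak g_{-1}\to\mathfrak g_{-1}$ is a proper submodule, and it is pure of weight $-1$. Since $D$ is stable, this image is zero. Hence $G_0$ is reductive.

As $U$ is simply connected, $\mathcal P$ reduces to the identity component of $G_0$. If $\mathfrak g_{-1}$ were reducible under $\mathfrak g_0$, then $D|_U$ would be a nontrivial direct sum. This contradicts stability. ∎

**Proof of Theorem 2.1.** The inequality and part (1) are Lemmas 2.2 and 2.3.

Suppose that $\mathfrak m$ is of finite type. For $l>0$, the bundle associated with $C^2_l/\partial C^1_l$ is zero or semistable of negative slope. A holomorphic section on $U$ extends to the reflexive extension on $X$, so it vanishes. By Proposition 1.4, $U$ has a flat adapted Cartan connection. In the flat model $\exp\mathfrak m$ acts locally simply transitively, and this gives the local form of $D$.

By Lemma 1.6, the Lie algebra of $\operatorname{Aut}(X,D)$ contains $\mathfrak g$, and $U$ lies in one orbit. By [21], the infinitesimal automorphisms of a distribution of constant symbol have dimension at most $\dim\mathfrak g$. This proves (2).

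Suppose now that $D$ is stable. By Lemma 2.4(2), we are in one of the three cases of Lemma 1.2.

If $\mathfrak g_1=0$, the Cartan connection just constructed gives a holomorphic connection on $T_U$. Then $T_X$ has degree zero on every complete curve in $U$, contrary to $\deg T_X>0$.

If $\mathfrak g$ is finite dimensional and simple, Lemma 1.6 shows that $X=G/P$ and that $D$ is the minimal distribution.

If $\mathfrak m$ is a Heisenberg algebra, write $n=2m+1$, and let $\theta\in H^0(\Omega^1_X\otimes L)$ define $D$. The section $\theta\wedge(d\theta)^m$ of $K_X\otimes L^{m+1}$ has no zero on $U$, and hence no zero on $X$. So $D$ is a contact structure on all of $X$.

By [13] and [8], a projective contact manifold is either some $\mathbb P(T^*Y)$ with its tautological structure, or a Fano manifold with $b_2=1$. By [10] and [19], a contact Fano manifold is an adjoint variety with its invariant contact structure. This proves (3). ∎

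Demailly's theorem [8] will be used again, in the following form.

**(2.2)** If $D$ is a distribution on $X$ and $\det(T_X/D)^{-1}$ is pseudoeffective, then $D$ is integrable.

**Corollary 2.5.** *Let $X$ have Picard number one, and let $D\ne T_X$ be a stable bracket generating distribution of rank $r$. Then $Q\,\mu(D)=\deg T_X$ if and only if $X=G/P$ and $D$ is the minimal distribution. Moreover $(2n-r)\mu(D)\le\deg T_X$, with equality exactly for the minimal distributions of depth two.*

*Proof.* By (2.2), $\deg(T_X/D)>0$. If $Q\,\mu(D)=\deg T_X$, then $\deg(T_X/D)=(Q-r)\mu(D)$, so $\mu(D)>0$. Theorem 2.1 applies, and $\mathbb P(T^*Y)$ is excluded by its Picard number. The converse is in the Example.

The last inequality is equivalent to
$$2(n-r)\mu(D)\le\deg(T_X/D).$$
It is strict when $\mu(D)\le0$. When $\mu(D)>0$, it follows from Lemma 2.2 and $Q\ge2n-r$. Finally, $Q=2n-r$ exactly in depth two. ∎

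## §3. Conformal Structures on Non-Integrable Distributions

Let $h$ be a sub-conformal structure, and let $U$ now denote the big open set on which all the $D^i$ are subbundles. Each $\det h_i$ is a nonzero section of $(\det D_i)^2\otimes N^{-in_i}$, which proves (0.1).

If $-2K_X\equiv QN$, then $\Delta=0$. In that case every $h_i$ is nondegenerate on $U$, every point of $U$ is regular, and
$$2\,c_1(D_i)=i\,n_i\,c_1(N).\tag{3.1}$$

**Example.** Consider the graded simple Lie algebras with the marked simple roots
$$(A_m;\alpha_1,\alpha_m),\ m\ge2,\qquad(C_m;\alpha_2),\ m\ge3,\qquad(F_4;\alpha_4).\tag{3.2}$$
Their flag manifolds are $\mathbb P(T^*\mathbb P^m)$, $IG(2,2m)$ and $F_4/P_4$.

Each grading comes from a real form of real rank one, for which the Levi group is compact modulo dilations. So $G_0$ preserves, up to scale, a quadratic form on $\mathfrak g_{-1}$ which is positive definite on the real points. The induced forms on the $\mathfrak g_{-i}$ are then nondegenerate. Hence every Cartan connection of one of these types which is adapted to $D$ and has $\nu=0$ defines a sub-conformal structure with $\Delta=0$.

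This applies to the three flag manifolds. It also applies to $\mathbb P(T^*Y)$ when $Y$ has a holomorphic projective connection. Indeed, the normal Cartan connection of $Y$ is torsion free, and it is a connection of the first type on $\mathbb P(T^*Y)$ [5, §4.4].

**Theorem 3.1.** *Let $h$ be a sub-conformal structure with $D\ne T_X$ and $-2K_X\equiv QN$. Then $(X,D)$ is one of the following:*

1. *$IG(2,2m)$, $m\ge3$, with its minimal distribution;*
2. *$F_4/P_4$ with its minimal distribution;*
3. *$\mathbb P(T^*Y)$ with its tautological contact structure, where $\dim Y\ge2$ and $Y$ has a holomorphic projective connection.*

*All these cases occur.*

We begin with the algebra. For real symbols with positive definite metrics, the next lemma is due to Cowling and Ottazzi [6]. Over $\mathbb C$ we must also handle isotropic submodules.

**Lemma 3.2.** *Let $\mathfrak m$ be a symbol of depth at least two. Suppose that a nondegenerate element of $S^2\mathfrak g_{-1}$ induces, through the brackets, nondegenerate elements of all the $S^2\mathfrak g_{-i}$. Let $\mathfrak g_0$ consist of all graded derivations which are conformal on $\mathfrak g_{-1}$, and suppose that it acts completely reducibly. Then either $\mathfrak g_1=0$, or $\mathfrak g$ is one of the algebras (3.2).*

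*Proof.* There is a character $\chi$ of $\mathfrak g_0$ such that $B-i\chi(B)$ is skew on $\mathfrak g_{-i}$ for all $B\in\mathfrak g_0$. An element of $\mathfrak h$ has $\chi=0$. It is therefore skew on $\mathfrak g_{-1}$ and has even rank. By (1.2), $\dim\mathfrak g<\infty$.

Assume that $\mathfrak g_1\ne0$, and take a graded Levi decomposition $\mathfrak g=\mathfrak s\oplus\mathfrak r$. The negative part $\mathfrak s_-$ is generated by $\mathfrak s_{-1}$. We may thus choose simple roots of $\mathfrak s$ of degrees $0$ and $1$. Those of degree $1$ are called marked, and Lemma 1.1 shows that there is at least one.

Fix a marked root $\alpha$, with $\mathfrak{sl}_2$-triple $e,H_\alpha,f$. Let $V$ be the irreducible $\mathfrak s_0$-module generated by $f$. Let $W$ be the sum of $\mathfrak r_{-1}$ and the modules generated in the same way by the other marked roots. Then
$$\mathfrak g_{-1}=V\oplus W .$$

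The trace of $H_\alpha$ on $\mathfrak s_-$ is negative. Its trace is zero on the $\mathfrak s$-module $\mathfrak r$, and also on $\mathfrak r_0$, which is central in $\mathfrak g_0$. Since $\mathfrak r$ has no positive part, the trace on $\mathfrak m$ is negative. Hence
$$c:=2\chi(H_\alpha)<0.$$

We have $[e,W]=0$, by Lemma 1.1 for the summand $\mathfrak r_{-1}$ and by the root decomposition for the others. So the eigenvalues of $H_\alpha$ on $W$ are nonnegative integers. The quadratic form pairs the eigenvalue $\lambda$ with $c-\lambda$. Therefore $W$ is isotropic.

*Case 1: $W=0$.* Then $\mathfrak g$ is simple with one marked root, and $V$ is an orthogonal module for $[\mathfrak g_0,\mathfrak g_0]$.

The module $V$ can be read from the Dynkin diagram, with one tensor factor for each neighbour of $\alpha$ (see [22]). In depth at least two, it is self-dual only for the contact gradings, for $(G_2;\alpha_1)$, for $(C_m;\alpha_2)$ with $m\ge3$, and for $(F_4;\alpha_4)$. In the first two cases it is symplectic. The other two are in (3.2).

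*Case 2: $W\ne0$.* The quadratic form identifies $W$ with $V^*$, up to a character. Thus $W$ is irreducible, and all eigenvalues of $H_\alpha$ on $V$ are negative. The modules $V$ and $W$ are not isomorphic, so $V^\perp=V$.

Remove the other marked roots from the diagram, and let $\mathfrak s'$ be the simple subalgebra given by the component of $\alpha$. Then $\mathfrak s'_{-1}=V$. If $-\gamma\ne-\alpha$ is a root of $V$, then $\gamma(H_\alpha)>0$, so $\gamma-\alpha$ is a root. Hence $[\mathfrak s'_0,f]=V$, and the Levi group acts transitively on $\mathbb P(V)$.

This leaves the types $(A_m;\alpha_1)$, $(B_m;\alpha_m)$, $(C_m;\alpha_1)$ and $(G_2;\alpha_1)$. In the last three, $H_\alpha$ has a nonnegative eigenvalue on $V$. So $\mathfrak s'=\mathfrak{sl}_{m+1}$ with $m=\dim V$, and $[V,V]=0$.

On $V$, the element $H_\alpha$ has the eigenvalue $-2$ once and the eigenvalue $-1$ otherwise. Its largest eigenvalue on $W$ is therefore $c+2\le1$, with multiplicity one. By the representation theory of $\mathfrak{sl}_2$, the map $\operatorname{ad}f$ has rank at most one on $W$, and $(\operatorname{ad}f)^2W=0$. By transitivity, the same holds for every element of $V$ in place of $f$.

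The grading element of $\mathfrak s'$ acts by $-1$ on $V$ and by a nonnegative scalar on $W$. It splits $\mathfrak m$ into the spaces $\mathfrak m_{a,b}$ spanned by brackets with $a$ factors from $V$ and $b$ factors from $W$. The quadratic form on $\mathfrak g_{-a-b}$ pairs $\mathfrak m_{a,b}$ perfectly with $\mathfrak m_{b,a}$.

We have shown that $\mathfrak m_{2,0}=\mathfrak m_{2,1}=0$. Hence $\mathfrak m_{0,2}=\mathfrak m_{1,2}=0$ as well. So $\mathfrak m$ has depth two, and up to a character $\mathfrak g_{-2}$ is a quotient of $V\otimes V^*=\mathbb C\oplus\mathfrak{sl}(V)$. The rank condition excludes the summand $\mathfrak{sl}(V)$.

Thus $\mathfrak m$ is a Heisenberg algebra. The subspaces $V$ and $W$ are isotropic for both the bracket and the quadratic form, and the two pairings on $V\times W$ are proportional. It follows that $\mathfrak g_0=\mathfrak{gl}(V)\oplus\mathbb C$. The prolongation of this pair is $(A_{m+1};\alpha_1,\alpha_{m+1})$ by [22, Theorem 5.2]. ∎

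**Lemma 3.3.** *Assume the hypotheses of Theorem 3.1. There is a finite étale Galois cover $X'\to X$ such that $X'$ is uniruled and the preimage of $U$ has an adapted Cartan connection of one of the types (3.2).*

*Proof.* Local trivializations of $N$, together with orthonormal frames for the $h_i$, form a principal bundle on $U$. Its group is the reductive group
$$H=\{(tB_1,t^2B_2,\dots,t^kB_k):t\in\mathbb C^*,\ B_i\in O(n_i)\}.$$
The brackets give a holomorphic equivariant map $b$ from this bundle to the space $\mathcal B$ of graded skew products on $\bigoplus\mathbb C^{n_i}$.

Every $H$-invariant polynomial in $b$ is a holomorphic function on the big open set $U$, so it is constant. Hence $b$ takes values in a single fibre of $\mathcal B\to\mathcal B/\!/H$. Let $Hb_0$ be the closed orbit in this fibre.

The Jacobi identity is a closed invariant condition. So is the condition that the iterated brackets carry the standard form in degree $-1$ to the standard forms in all degrees. Therefore $b_0$ satisfies both, and defines a symbol $\mathfrak m$. Its stabilizer $G_0$ is reductive, because the orbit is closed. Thus $(\mathfrak m,\mathfrak g_0)$ satisfies the hypotheses of Lemma 3.2.

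Let $S\subset\mathcal B$ be a $G_0$-invariant complement to the tangent space of $Hb_0$. Apply (1.4) to
$$H\times^{G_0}S\longrightarrow\mathcal B,\qquad[g,\nu]\longmapsto g(b_0+\nu).$$
It shows that the frames for which $b-b_0$ lies in the null cone of $S$ form a holomorphic principal $G_0$-bundle.

Since $\pi_1(U)=\pi_1(X)$, we may take $G_0$ to be connected after passing to a finite étale Galois cover $X'$. Lemma 3.2 and Proposition 1.5 then give an adapted Cartan connection.

Suppose that $\mathfrak g_1=0$. Then $\det(T_{X'}/D)$ has a holomorphic connection on a big open set, and hence on $X'$. So it is numerically trivial, contrary to (2.2). The connection is therefore of one of the types (3.2).

Finally, by (3.1), $K_{X'}$ is numerically a positive multiple of $\det(T_{X'}/D)^{-1}$. By (2.2) it is not pseudoeffective, so $X'$ is uniruled [3]. ∎

**Lemma 3.4.** *Let $X$ be uniruled, and let $D$ be bracket generating. Suppose that a big open set $U$ has an adapted Cartan connection modelled on $G/P$, with $G$ simple and $P$ maximal. Then $X=G/P$, and $D$ is the minimal distribution.*

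*Proof.* We use the development of rational curves, as in [2]. Let $x$ be a very general point. Since $U$ is big, there is a free curve $f:\mathbb P^1\to U$ which is immersed at $0$ and has $f(0)=x$. Fix a point of the Cartan bundle over $x$.

The principal $G$-bundle of the Cartan connection has a holomorphic connection, so it is trivial along every rational curve. The reduction to $P$ then defines a map $\bar f:\mathbb P^1\to G/P$, with $\bar f(0)=o$ and
$$f^*T_X\cong\bar f^*T_{G/P}.$$

The assignment $f\mapsto\bar f$ is holomorphic on the space of maps sending $0$ to $x$. It is injective, because $f$ is recovered from $\bar f$ by solving an ordinary differential equation. Both spaces of pointed maps are smooth of dimension $h^0(f^*T_X(-1))$. Hence the assignment is open.

Consider the connected component of pointed maps to $G/P$ which contains $\bar f$. It is preserved by $P$. The derivatives at $0$ of its members thus span a nonzero $P$-submodule of $\mathfrak g/\mathfrak p$, and every such submodule contains $\mathfrak g_{-1}$. Any nonempty open subset of the component gives the same span. Therefore $D_x$ lies in the span of the tangent vectors of rational curves through $x$.

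All these curves lie in a fibre of the maximal rationally connected fibration. So $D$ is tangent to the fibres. Since $D$ is bracket generating, $X$ is rationally connected, and in particular simply connected.

Now very free curves contained in $U$ cover a dense subset of $U$. On such a curve the adjoint bundle is trivial, while $\Omega^2_X$ is a sum of negative line bundles. The curvature is a section of their tensor product, so it vanishes. Lemma 1.6 completes the proof. ∎

**Proof of Theorem 3.1.** The Example shows that all the cases occur. For the classification, take $X'\to X$ as in Lemma 3.3, with Galois group $\Gamma$. If $X'$ is a flag manifold, then $\chi(\mathcal O_{X'})=1$, and so $X'=X$.

For the types $(C_m;\alpha_2)$ and $(F_4;\alpha_4)$, Lemma 3.4 now gives cases (1) and (2).

Suppose that the type is $(A_m;\alpha_1,\alpha_m)$. At each point of $U$, the orbit closure of the bracket contains a Heisenberg bracket. So $D$ is a contact structure on $U$. As in the proof of Theorem 2.1, it is then a contact structure on $X$. Hence $U=X$, and the Cartan connection is defined on all of $X'$.

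We use the main theorem of [2]. It states that a holomorphic Cartan geometry modelled on $G/P$ on a compact Kähler manifold is lifted from one modelled on some $G/P'$, with $P'\supset P$, on a compact Kähler manifold $Y'$ without rational curves. Since $X'$ is uniruled, $P'\ne P$.

If $P'=G$, then $X=X'=\mathbb P(T^*\mathbb P^m)$. Otherwise $G/P'\cong\mathbb P^m$. Then $Y'$ has a holomorphic projective connection, $X'=\mathbb P(T^*Y')$, and $D$ is the tautological contact structure. The manifold $Y'$ is Kähler and Moishezon, so it is projective.

Since $Y'$ has no rational curves, $\Gamma$ preserves the fibration $X'\to Y'$. It acts freely on $Y'$, because every automorphism of a fibre $\mathbb P^{m-1}$ has a fixed point. It preserves $D$, so its action on $X'$ is the natural lift of its action on $Y'$.

Hence $X=\mathbb P(T^*Y)$ with $Y=Y'/\Gamma$. The holomorphic projective connections on $Y'$ form an affine space, and averaging over $\Gamma$ gives one on $Y$. This is case (3). ∎
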